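\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\a{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ep{\varepsilon}
\def\g{\gamma}
\def\G{\Gamma}
\def\la{\lambda}
\def\ka{\kappa}
\def\si{\sigma}
\def\n{\nabla}

\begin{document}
\title[Curvature estimates]{Curvature estimates for graphs of higher codimension up to the Lawson--Osserman bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the graph of $f:\Omega\subset\R^n\to\R^m$, with mean curvature $H$, we prove the interior estimate
$$\sup_{D_R(x)}|B|^2\le C\Big(R^{-2}+\sup_{D_{2R}(x)}|\n H|\Big)$$
under two Gauss image restrictions. The first is $n=4$ and $\sup\|Df\|<\sqrt5$. This is optimal, $\sqrt5$ being the Lipschitz constant of the Lawson--Osserman cone. The second is a bound $\Delta_f\le\be_n$ on the slope, where $\be_n=3.7,\ 3.5,\ 3.3,\ 3.15$ for $n=4,5,6,7$, and $\be_n=3+\ep_0$ for $n\ge8$, with an absolute constant $\ep_0>0$. The corresponding Bernstein and regularity theorems also hold.
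\end{abstract}
\maketitle

\section{Introduction}

Let $S\subset\R^{n+m}$ be the graph of a smooth map $f:\Omega\subset\R^n\to\R^m$, with second fundamental form $B$ and mean curvature vector $H$. Write $D_R(x)$ for the part of $S$ in the closed Euclidean ball of radius $R$ about $x\in S$. Two natural measures of the Gauss image are the slope
$$v=\Delta_f=\big[\det(I+Df^TDf)\big]^{1/2}$$
and the operator norm $\|Df\|$, the tangent of the largest Jordan angle with the base plane. Xin proved the following estimate.

\begin{thm}[\cite{x}]\label{xin}
Let $D_{2R}(x)\subset\subset S$. Assume that $n\le5$ and $\Delta_f<2$, or that $n\le6$ and the Gauss image lies in an open geodesic ball of radius $\frac{\sqrt2}4\pi$. Then $\sup_{D_R(x)}|B|^2\le CR^{-2}$, where $C$ depends on $n,m$ and on scale invariant bounds for $H$ and its first two derivatives.
\end{thm}

Any such estimate contains a Bernstein theorem. After the work of Hildebrandt--Jost--Widman \cite{hjw} and Jost--Xin \cite{jx}, the best slope bound for general $n$ and $m$ is, to our knowledge, that of Jost--Xin--Yang.

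\begin{thm}[\cite{jxy}]\label{three}
An entire minimal graph with $\Delta_f\le3$ is an affine plane.
\end{thm}

Wang \cite{w} and Ding--Jost--Xin \cite{djx} imposed conditions on products of two singular values of $Df$; in \cite{djx} any bound below $\sqrt2$ is allowed, and slightly more if the slope is bounded. For $n\le3$ bounded slope suffices \cite{b,fc}, and \cite{aj} states the same for $m=2$. In the opposite direction, let $\mathcal H:S^3\to S^2$ be the Hopf map. The graph of $\frac{\sqrt5}2|x|\mathcal H(x/|x|)$ is a minimal cone, found by Lawson--Osserman \cite{lo}, with $\|Df\|=\sqrt5$ and $\Delta_f=9$.

The results of \cite{jxy,w,djx} rest on the subharmonicity of $v$ or $\log v$. This fails as soon as two singular values of $Df$ may exceed $\sqrt2$. The method therefore stops at $\|Df\|=\sqrt2$ and at $\Delta_f=3$. We pass both thresholds, and in dimension four we reach the optimal Lipschitz bound.

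\begin{thm}\label{A}
Let $n=4$, $D_{2R}(x)\subset\subset S$ and $\|Df\|\le L<\sqrt5$. Then
\begin{equation}\label{est}
\sup_{D_R(x)}|B|^2\le C\Big(R^{-2}+\sup_{D_{2R}(x)}|\n H|\Big)
\end{equation}
with $C=C(L,m)$. For $m\ge3$ this is false with $L=\sqrt5$, even if $H=0$.
\end{thm}

\begin{thm}\label{B}
There is an absolute constant $\ep_0\in(0,0.1]$ with the following property. Put
$$\be_4=3.7,\quad\be_5=3.5,\quad\be_6=3.3,\quad\be_7=3.15,\quad\be_n=3+\ep_0\ \ (n\ge8).$$
If $D_{2R}(x)\subset\subset S$ and $\Delta_f\le\be_n$, then \eqref{est} holds with $C=C(n,m)$.
\end{thm}

\begin{thm}\label{C}
Let $f$ be Lipschitz with stationary graph. Assume, almost everywhere, either that $n=4$ and $\|Df\|\le L<\sqrt5$, or that $\Delta_f\le\be_n$. Then $f$ is real analytic, and it is affine if $\Omega=\R^n$.
\end{thm}

\begin{rem}
On the geodesic ball of radius $\frac{\sqrt2}4\pi$ about the base plane, $v<\sec\frac{\sqrt2}4\pi<3$. So Theorem \ref{B} covers both restrictions of Theorem \ref{xin}, in every dimension and with no bound on $H$ or $\n^2H$. Theorem \ref{C} improves Theorem \ref{three} for every $n\ge4$.
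\end{rem}

\begin{rem}
We do not prove that $\Delta_f<9$ suffices, and we do not find the optimal Lipschitz bound for $n\ge5$. The constant $\ep_0$ is effective but extremely small.
\end{rem}

The idea is to integrate a Bochner formula over the link of a tangent cone and to add an inequality of Cordes type \cite{c}, which comes from the spectral gap of the round sphere. Each controls the part of $B$ on which the other has the wrong sign. Both are equalities on the Lawson--Osserman cone.

These integral formulas are derived in \S2. Cones with $\|Df\|<\sqrt5$ are treated in \S3, and cones with bounded slope in \S4. In both sections the grouping of the components of $B$ follows \cite{jxy}. The theorems are deduced in \S5 by standard blow-up arguments.

\section{Bochner type formulas on cones}

A \emph{regular cone} is the minimal graph of a map $f:\R^n\to\R^m$ that is positively homogeneous of degree one and smooth off $0$. In \S\S2--4 we consider such a cone, with $n\ge4$. Adding zero components, we assume $m\ge n$. Put
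$$d=n-1,\quad J=Df,\quad g=I+J^TJ,\quad N=I+JJ^T,\quad W=D^2f,\quad\tau=\textstyle\sum_if_{ii}.$$
The sign $\int$ denotes the average over $S^{n-1}$, and $|\cdot|$ is the Euclidean (Hilbert--Schmidt) norm.

Fix $x\in S^{n-1}$. Then $W(x,\cdot)=0$. Let $\ka=g(x,x)=1+|f|^2$. Choose a Euclidean orthonormal basis $e_1,\dots,e_d$ of $x^\perp$ with $e_i\cdot g^{-1}e_j=\de_{ij}/u_i$, and set
$$s_i=\la_i^2=u_i-1\ge0,\qquad r_i=s_i/u_i,\qquad V^2=u_1\cdots u_d,\qquad u_\a=1,\ s_\a=0\ \ (\a>d).$$
Then
\begin{equation}\label{g}
g=\sum u_ie_ie_i^T+\ka^{-1}(gx)(gx)^T,\qquad v^2=\ka V^2.
\end{equation}
Since $NJ=Jg$, the vectors $Jg^{-1}e_i$ are $N$-orthogonal, with squared $N$-lengths $r_i$. Choose an $N$-orthonormal basis $\nu_\a$ of $\R^m$ with $Jg^{-1}e_i=\sqrt{r_i}\,\nu_i$. The matrices
$$h^\a_{ij}=\nu_\a\cdot W(e_i,e_j)/\sqrt{u_iu_j}$$
are the components of $B$ in orthonormal frames, and they are trace free.

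For $a,b\in\R^m$ we have $a\cdot b=\sum G_{\a\be}(\nu_\a\cdot a)(\nu_\be\cdot b)$, where $G_{\a\be}=N\nu_\a\cdot N\nu_\be$. The matrix $G$ has the same eigenvalues as $N$. From $N^2=N+JgJ^T$ and \eqref{g} we get
\begin{equation}\label{G}
G_{\a\be}=u_\a\de_{\a\be}+\ell_\a\ell_\be,\qquad\ell_\a=\ka^{-1/2}\nu_\a\cdot Jgx.
\end{equation}
Taking determinants gives $\sum\ell_\a^2/u_\a=\ka-1$, so that
\begin{equation}\label{Gk}
\operatorname{diag}(u_\a)\le G\le\ka\operatorname{diag}(u_\a).
\end{equation}
Finally put
$$\eta=\sum\ell_\a h^\a,\quad b_i=\la_i\ell_i,\quad\G^i=\la_ih^i,\quad\omega_k=\sum_i\G^i_{ik},\quad Z^l_{ij}=2\G^i_{jl}+\de_{il}\omega_j,$$
$$Q_p=|B|^2+\sum_{i,j,k}\G^i_{jk}\G^j_{ik}+p\sum_k\omega_k^2,$$
$$P=\sum_{\a,\be,i,j}G_{\a\be}u_ih^\a_{ij}h^\be_{ij}+\sum_l\langle u_l\G^l+b_l\eta,Z^l\rangle .$$

\begin{lem}\label{boch}
For $p>0$, $\int v^{p+1}\ka^{1-n/2}Q_p=0$. If $n=4$, then $\int V^2P=0$.
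\end{lem}
\begin{proof}
The coordinates are harmonic on a minimal graph, so $\Delta=g^{ij}\partial_i\partial_j$ and $\Delta f=0$. In coordinates let $\G^i_{jk}=g^{ia}f_a\cdot f_{jk}$ and $\Theta^i_{jk}=f_i\cdot f_{jk}$. Then $\partial_k\log v=\G^i_{ik}$, and differentiating the equation gives $\Delta f_l=2g^{jb}\G^i_{bl}f_{ij}$. This yields the known formula \cite{fc,w}
$$\Delta\log v=|B|^2+g^{kl}\G^i_{jk}\G^j_{il},$$
and also
$$\frac1{2v}\operatorname{div}\big(v\n|Df|^2\big)=g^{jb}\big(f_{jl}\cdot f_{bl}+2\G^i_{bl}\Theta^l_{ij}+\G^i_{ib}\Theta^l_{lj}\big).$$
Every lower index annihilates $x$. Hence only the $e_i$-components of the upper indices of $\G$ and $\Theta$ occur, and these are $\sqrt{r_i}\,\nu_i\cdot W$ and $\sqrt{r_i}\,N\nu_i\cdot W$. After rescaling the frame by the factors $\sqrt{u_i}$ they become $\la_ih^i$ and $u_i\G^i+b_i\eta$. Thus $\Delta v^p=pv^pQ_p$ and $\operatorname{div}(v\n|Df|^2)=2vP$.

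Both left sides are divergences of fields tangent to the link, so they integrate to zero over it. They are homogeneous of degree $-2$, and the volume element of the link is $v\ka^{-n/2}$ times that of $S^{n-1}$. The lemma follows.
\end{proof}

Expand $f=\sum f_{(k)}$ in spherical harmonics, with eigenvalues $\mu_k=k(k+n-2)$. On the sphere $W=\n^2f+f\,I$. Bochner's formula on $S^{n-1}$ gives
\begin{equation}\label{sph}
\int|\tau|^2=\sum(\mu_k-d)^2\|f_{(k)}\|_2^2,\qquad\int|W|^2=\sum(\mu_k-1)(\mu_k-d)\|f_{(k)}\|_2^2.
\end{equation}
Comparing coefficients, with equality for $k=1,2$, we obtain the second formula.

\begin{lem}\label{cor}
With $\Lambda=\frac{2n-1}{n+1}$ one has $\int(|W|^2-\Lambda|\tau|^2)\le0$.
\end{lem}

If $\tau\equiv0$, then \eqref{sph} shows that $f$ is linear.

\section{Gauss images with Jordan angles below $\arctan\sqrt5$}

\begin{pro}\label{P1}
A regular cone with $n=4$ and $\|Df\|<\sqrt5$ is a plane.
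\end{pro}

By Lemmas \ref{boch} and \ref{cor}, the function
$$\mathcal T=\frac9{V^2}\Big(|W|^2-\frac75|\tau|^2\Big)+P$$
satisfies $\int V^2\mathcal T\le0$. We shall show that $\mathcal T\ge0$ at every point, with equality only if $\tau=0$. The hypothesis says that $G<6I$; in particular $\de_\a:=6-u_\a>0$.

Throughout this section $\{i,j,k\}=\{1,2,3\}$. For a trace free symmetric matrix $\xi$ we have $(\sum u_k\xi_{kk})^2=\sum(u_k-u_i)(u_k-u_j)\xi_{kk}^2$. Therefore
\begin{equation}\label{T}
\mathcal T=\sum_\a u_\a\mathcal S(h^\a)+\mathcal S(\eta)+\sum_l\langle u_l\G^l+b_l\eta,Z^l\rangle,
\end{equation}
where $\mathcal S(\xi)=\si(\xi)+\sum_ka_k\xi_{ij}^2$, $\si(\xi)=\sum_kc_k\xi_{kk}^2$, and
$$a_k=\frac{18}{u_k}+u_i+u_j,\qquad c_k=u_k-\frac{18u_k}{5u_iu_j}+\frac{63}5\Big(\frac1{u_i}+\frac1{u_j}-\frac1{u_k}\Big).$$

Put $x_k=\G^k_{ij}$. For each fixed $k$, with an ordering of $i,j$, put
$$E=\G^k_{kk},\quad F=\G^k_{ii}-\G^k_{jj},\quad y_i=\G^i_{ik},\quad y_j=-\G^j_{jk},\quad Y=y_i+y_j.$$
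For $l\in\{i,j\}$ let $l'$ be the other index and let $z_l=3y_l-y_{l'}+F$. Then
$$\si(\G^k)=\si(E,F):=c_kE^2+\tfrac14c_i(E-F)^2+\tfrac14c_j(E+F)^2.$$
Direct expansion shows the following for trace free symmetric $\xi$.
\begin{itemize}
\item The diagonal entries of $\xi$ contribute $3E\xi_{kk}+Y(\xi_{ii}-\xi_{jj})$ to $\langle\xi,Z^k\rangle$.
\item The coefficient of $\xi_{ij}$ in $\langle\xi,Z^k\rangle$ is $2(x_i+x_j)$.
\item The coefficient of $\xi_{ik}$ in $\langle\xi,Z^i\rangle$ is $z_i$, and that of $\xi_{jk}$ in $\langle\xi,Z^j\rangle$ is $-z_j$.
\end{itemize}
Define $\g_k=\dfrac{23s_k\de_k}{2(4s_k+5)}$ and the quadratic forms
\begin{align*}
\mathcal A={}&\sum_k\Big[\frac{a_k}{r_k}x_k^2+2u_kx_k(x_i+x_j)-\frac{s_k\de_k}{a_k}(x_i+x_j)^2\Big],\\
\mathcal B_k={}&\si(E,F)+3u_kE^2+u_kFY+\g_k\big[\si(E',F')+3EE'+YF'\big]\\
&+\sum_{l=i,j}\Big[\frac{a_{l'}}{r_l}y_l^2+u_ly_lz_l-\frac{s_l\de_l}{4a_{l'}}z_l^2\Big].
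\end{align*}
Here $E',F'$ are two further variables. If $r_l=0$, then $x_l=y_l=0$ and the corresponding quotients are read as $0$.

\begin{lem}\label{alg}
If $1\le u_1,u_2,u_3<6$, then $\si$ is positive definite on trace free diagonal matrices, and the forms $\mathcal A$ and $\mathcal B_k$ are nonnegative.
\end{lem}

\begin{proof}[Proof of Proposition \ref{P1}, assuming Lemma \ref{alg}]
Let $\pi_\a=\ell_\a^2/\de_\a$. By \eqref{G} and $G<6I$ we have $\sum\pi_\a\le1$. Also $b_l^2=s_l\de_l\pi_l$. Hence, for $a>0$ and any real $t,t_l$,
$$at^2+t\sum b_lt_l\ge-\frac1{4a}\sum s_l\de_lt_l^2 .$$
We apply this to the three off-diagonal entries of $\eta$ in \eqref{T}. It produces the last terms in the brackets of $\mathcal A$ and of the sums in $\mathcal B_k$.

For the diagonal entries write $u_k\si(h^k)=\si(h^k)+\si(\G^k)$. Let $(E',F')=(b_k/\g_k)(\eta_{kk},\eta_{ii}-\eta_{jj})$ and $\vartheta=\sum b_k^2/\g_k$, with quotients read as $0$ when $s_k=0$. Then \eqref{T} gives
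$$\mathcal T\ge\mathcal A+\sum_k\mathcal B_k+\sum_\a\si(h^\a)-(\vartheta-1)\si(\eta).$$
With $\Pi=\sum s_k\pi_k$ we have $\vartheta\le\frac2{23}(4\Pi+5)$ and $|\ell|^2\le5-\Pi$. By Cauchy--Schwarz, $\si(\eta)\le|\ell|^2\sum\si(h^\a)$. Since $\frac1{23}(8\Pi-13)(5-\Pi)\le\frac{729}{736}$, we conclude that
$$\mathcal T\ge\frac7{736}\sum_\a\si(h^\a).$$
Thus all $h^\a_{ii}$ vanish identically, $\tau\equiv0$, and $f$ is linear.
\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
The arc $\{(s,\frac s{1+s}):0\le s\le5\}$ lies in the triangle with vertices
$$P_1=(0,0),\qquad P_2=(\tfrac57,\tfrac57),\qquad P_3=(5,\tfrac56).$$
We regard $(s_l,r_l)$ as a free point of this triangle, reading $u_l$ as $1+s_l$ and $1/u_l$ as $1-r_l$. A function that is concave in each of these points separately is nonnegative if it is so at the vertices. Note that on the arc $u_lr_l=s_l$, $s_lr_l=s_l-r_l$ and $r_l\de_l=6r_l-s_l$.

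\medskip\noindent{\bf The form $\mathcal A$.} Substitute $x_k=r_k\zeta_k$. Since $u_k/a_k\le6/(3+u_i+u_j)$,
$$\mathcal A\ge\sum_k\Big[\big(18(1-r_k)+u_i+u_j\big)r_k\zeta_k^2+2s_k\zeta_k(x_i+x_j)-\frac{6(6r_k-s_k)}{3+u_i+u_j}(x_i+x_j)^2\Big].$$
For fixed $\zeta$ the right side is separately concave. At the vertices we return to the variables $x_k$; those at $P_1$ drop out. If two of the points are $P_1$, at most one positive square remains. For the triples $P_3P_3P_1$, $P_3P_2P_1$, $P_2P_2P_1$ the matrices are
$$\begin{pmatrix}12&12\\12&12\end{pmatrix},\quad\begin{pmatrix}\frac{33}7&7\\7&17\end{pmatrix},\quad\begin{pmatrix}\frac{29}4&2\\2&\frac{29}4\end{pmatrix}.$$
For $P_3P_3P_3$, $P_3P_3P_2$, $P_2P_2P_3$, $P_2P_2P_2$ they are
$$\begin{pmatrix}18&12&12\\12&18&12\\12&12&18\end{pmatrix},\ \frac17\begin{pmatrix}80&74&49\\74&80&49\\49&49&168\end{pmatrix},\ \begin{pmatrix}16&2&5\\2&16&5\\5&5&\frac{26}7\end{pmatrix},\ \frac43\begin{pmatrix}4&-1&-1\\-1&4&-1\\-1&-1&4\end{pmatrix}.$$
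All are positive semidefinite.

\medskip\noindent{\bf The form $\mathcal B_k$.} We drop the index $k$ from $u,s,r,\de,\g$, and keep $(s,r)$ on the arc. Since $\frac u{4u+1}\le\frac6{25}$ and $u\de\le4u+1$,
\begin{equation}\label{ga}
\g\le\tfrac{69}{25}r\de\le\tfrac{23}{10}\de,\qquad\g\le\tfrac{23}2r.
\end{equation}
Let $A_l=18/u_{l'}+u\le24$, so that $a_{l'}=A_l+u_l$. We have $s_l\de_l-2u_l=(u_l-2)(3-u_l)$, which is at most $\frac14$ and is positive only for $2<u_l<3$. Hence $s_l\de_l/(4a_{l'})\le u_l/(2A_l)$.

Put $y_l=r_l\zeta_l$ and $w_l=F-y_{l'}$. The $l$-th term of the sum in $\mathcal B_k$ is then at least
$$\Phi_l=(A_lr_l+4s_l-3r_l)\zeta_l^2+s_l\zeta_lw_l-\frac{(3s_l\zeta_l+u_lw_l)^2}{2u_lA_l}.$$
After this replacement $\mathcal B_k$ is separately concave in $(s_i,r_i)$ and $(s_j,r_j)$, and $\si$ is separately affine. At the vertices,
\begin{align*}
P_1:&\quad y_l=0,\qquad\Phi_l=-w_l^2/(2A_l),\\
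P_2:&\quad\Phi_l=\tfrac75(A_l+1)y_l^2+y_lw_l-\tfrac6{7A_l}\big(w_l+\tfrac74y_l\big)^2,\\
P_3:&\quad\Phi_l=\tfrac65(A_l+21)y_l^2+6y_lw_l-\tfrac3{A_l}(w_l+3y_l)^2,
\end{align*}
and $A_l=u+18,\ u+\frac{36}7,\ u+3$ according as the other point is $P_1,P_2,P_3$. By symmetry there are six cases:
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
(i,j)&c_k+\frac{63}{5u}&c_i&c_j\\\hline
P_1P_1&\frac{126}5-\frac{13}5u&1+\frac9u&c_i\\
P_2P_2&\frac{36}5+\frac{173}{245}u&\frac{12}7+\frac{531}{49u}&c_i\\
P_3P_3&\frac{21}5+\frac9{10}u&6+\frac9u&c_i\\
P_3P_2&\frac{57}{10}+\frac{29}{35}u&\frac{15}2+\frac{45}{7u}&\frac3{14}+\frac{81}{7u}\\
P_2P_1&\frac{81}5-\frac1{35}u&\frac{75}7+\frac{45}{7u}&-8+\frac{81}{7u}\\
P_3P_1&\frac{147}{10}+\frac25u&\frac{33}2-\frac9u&-\frac{19}2+\frac{12}u
\end{array}$$
The term of $\mathcal B_k$ containing $\g$ vanishes if $u=1$. For $u>1$, a bound $\si\ge\rho_1E^2+\rho_2F^2$ with $\rho_1,\rho_2>0$ implies
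\begin{equation}\label{loss}
\g\big[\si(E',F')+3EE'+YF'\big]\ge-\frac{9\g}{4\rho_1}E^2-\frac\g{4\rho_2}Y^2 .
\end{equation}

{\it Cases $P_1P_1$, $P_2P_2$, $P_3P_3$.} Here $\si=\rho_1E^2+\rho_2F^2$ with $\rho_2=c_i/2$ and $\rho_1=c_k+c_i/2$. In each case $\rho_1\ge9r$. By \eqref{ga}, $9\g/(4\rho_1)\le\frac{23}8<3u$, so the terms in $E$ are nonnegative.

For $P_1P_1$ there remains $(\rho_2-\frac1{u+18})F^2\ge0$. In the other two cases the remaining form is symmetric in $y_i,y_j$, and it is clearly positive on the line $y_i=-y_j$, $F=0$. So we may take $y_i=y_j=y$. For $P_2P_2$, with $\ep=6/(7u+36)$, we get
$$(\rho_2-2\ep)F^2+(2u+2-3\ep)yF+\big(2.8u+15.2-\tfrac98\ep-\g/\rho_2\big)y^2 .$$
The first coefficient is at least $1.6$, the last is at least $4u+7$, and $(u+1)^2\le1.6(4u+7)$ on $[1,6]$. For $P_3P_3$, with $\ep=3/(u+3)$, we get
$$(\rho_2-2\ep)F^2+2(u+6-4\ep)yF+(2.4u+45.6-8\ep-\g/\rho_2)y^2 .$$
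The first coefficient is at least $3$, the last is at least $39$, and $0<u+6-4\ep\le\frac{32}3<\sqrt{117}$. Both forms are nonnegative.

{\it Cases $P_3P_2$ and $P_2P_1$.} We use the following inequalities:
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{lll}
P_3P_2:&\si\ge8rE^2+F^2,&\si+(3u-\frac{13}4)E^2\ge\frac52F^2,\\
P_2P_1:&\si\ge r\de(E^2+\frac1{14}F^2),&\si+(3u-\frac{25}4)E^2\ge\frac{u+3}{15}F^2.
\end{array}$$
They are affine in $(s,r)$, so it is enough to test them at the vertices. There the coefficients of $E^2,EF,F^2$ in $\si$ are, to three decimals,
$$\begin{array}{c|c|c}
(s,r)&P_3P_2&P_2P_1\\\hline
P_1&(0.357,-1.071,6.429)&(8.750,-6.786,5.179)\\
P_2&(6.735,-2.908,3.214)&(14.515,-8.622,1.964)\\
P_3&(11.250,-3.214,2.679)&(15.357,-8.929,1.429)
\end{array}$$
and the twelve resulting $2\times2$ matrices are positive definite. By \eqref{ga} and \eqref{loss}, $\mathcal B_k$ is at least
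$$\tfrac52F^2+uFY-\tfrac{23}{40}\de Y^2+\Phi_i+\Phi_j,\qquad\text{respectively}\qquad\tfrac{u+3}{15}F^2+uFY-10Y^2+\Phi_i+\Phi_j .$$
These expressions are concave in $u$, so we need only $u=1$ and $u=6$. Gaussian elimination in the order $F,y_i,y_j$ gives the following pivots (all pivots are rounded down):
$$\begin{array}{c|c|c}
&u=1&u=6\\\hline
P_3P_2&1.79,\ 22.2,\ 0.71&2.13,\ 22.9,\ 1.65\\
P_2P_1&0.14,\ 10.6&0.51,\ 1.49
\end{array}$$

{\it Case $P_3P_1$.} This case contains the Lawson--Osserman cone, at $u=6$. Write $y=y_i$, $E=t+e$, $F=3t-e$ and $q=E+y$. Then
$$\si=\frac{2\de}ut^2+\Big(30-\frac{45}{2u}\Big)e^2+\frac{\big(2\de t-(3+2u)e\big)^2}{10u}\ge\frac{2\de}ut^2+30re^2 .$$
In the same coordinates $3EE'+YF'=3qt'+(3q-4y)e'$. Completing squares and using \eqref{ga}, we see that $\mathcal B_k$ is at least
\begin{multline*}
\si+\Big(3u-\frac{621}{200}s\Big)q^2+3\de qy-4(u+6)ey+\frac65(u+24)y^2\\
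-\frac\de{40}(3q-4y)^2-\frac{3(3q-4e)^2}{u+18}-\frac{(3q-4e-4y)^2}{2(u+3)} .
\end{multline*}
Here $\si=c_k(t+e)^2+c_i(t-e)^2+4c_jt^2$, with $t=q-e-y$, is affine in the pair $(u,1/u)$. So the whole expression is concave in this pair. The arc $\{(u,1/u):1\le u\le6\}$ lies in the convex hull of the four points below, which are determined by its tangents at $u=1,4,6$. The pivots in the order $y,e,q$ are:
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
(1,1)&(\frac85,\frac25)&(\frac{24}5,\frac15)&(6,\frac16)\\\hline
46,\ 33.7,\ 5.8&31.6,\ 25.4,\ 3.0&33.4,\ 13.2,\ 0.10&35.1,\ 9.4,\ 0.10
\end{array}$$
This proves $\mathcal B_k\ge0$.

In all six cases we found $\si\ge0$, and in the case $P_1P_1$ it is positive definite. A point of the arc with $s_l<5$ has positive barycentric weight at $P_1$. Hence $\si$ is positive definite.
\end{proof}

\section{Gauss images of bounded slope}

We begin with two elementary lemmas.

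\begin{lem}\label{quad}
Let $\prod(1+s_i)\le U$, $e>0$ and $\chi\ge0$. If $t(\sqrt U-1)\le e$ and $(t-\chi)(U-1)\le e$, then
$$\sum(e-ts_i)\xi_i^2+\chi\Big(\sum\la_i\xi_i\Big)^2\ge0 .$$
\end{lem}
\begin{proof}
Let $s$ be the largest $s_i$ and $s'$ the sum of the others, so that $(1+s)(1+s')\le U$. We may assume $ts>e$. Then $1+s>\sqrt U$, and so $ts'<e$. By Cauchy--Schwarz it suffices to treat two variables, with parameters $s$ and $s'$. One diagonal entry is then positive, and the determinant is
$$e^2-e(t-\chi)(s+s')+t(t-2\chi)ss'.$$
For fixed $(1+s)(1+s')$ this is affine in $s+s'$. At the two extremes $s'=0$ and $s'=s$ it is nonnegative by hypothesis.
\end{proof}

\begin{lem}\label{K}
A trace free $\xi$ satisfies $(\sum u_i\xi_{ii})^2\le K\sum u_i^2\xi_{ii}^2$ with $K=V/3.3$. If $4\le n\le7$ and $V\le\be_n$, one may take $K=\min(0.96,V/3.3)$.
\end{lem}
\begin{proof}
For any $c$ we have $\sum u_i\xi_{ii}=\sum(1-c/u_i)u_i\xi_{ii}$. So $K=\sum(1-c/u_i)^2$ is admissible.

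For $u\ge1$ we have $(1-1/u)^2\le\frac{20}{49}\log u$. Indeed, the quotient of $(1-1/u)^2$ by $y=\log u$ is largest where $e^y=1+2y$; there $y>\frac54$, and the quotient equals $4y/(1+2y)^2$. Taking $c=1$ gives $K\le\frac{40}{49}\log V\le V/3.3$. This suffices for $n=7$.

For $n\le6$ take $c=1.2$. If at least two $u_i$ exceed $c$, we get $K\le\frac{40}{49}\log(\be_n/c)+\frac{d-2}{25}$. Otherwise $K\le(1-c/\be_n^2)^2+\frac{d-1}{25}$. Both bounds are less than $0.96$.
\end{proof}

The form $Q_p$ is the sum of $\sum_{\a>d}|h^\a|^2$ and of terms of two kinds. Each set of three distinct indices $\{i,j,k\}$ contributes
$$\sum(2-s_l)\xi_l^2+\Big(\sum\la_l\xi_l\Big)^2,\qquad(\xi_i,\xi_j,\xi_k)=(h^i_{jk},h^j_{ik},h^k_{ij}).$$
By Lemma \ref{quad} with $t=\chi=1$, this is at least
\begin{equation}\label{tri}
-\big(\sqrt{u_iu_ju_k}-3\big)^+\sum\xi_l^2 .
\end{equation}
Each index $k\le d$ contributes
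$$Q^k=u_kt_k^2+\sum_{i\ne k}\big[t_i^2+(2+s_i)\xi_i^2+2\la_k\la_it_i\xi_i\big]+p(\la_kt_k+Y)^2,$$
where now $t_i=h^k_{ii}$, $\xi_i=h^i_{ik}$ and $Y=\sum_{i\ne k}\la_i\xi_i$.

\begin{pro}\label{P2}
A regular cone with $4\le n\le7$ and $v\le\be_n$ is a plane.
\end{pro}
\begin{proof}
Write $\be=\be_n$. Let $\ep=0.7,\ 0.5,\ 0.48,\ 0.45$ for $n=4,5,6,7$, and let $\mu=\ep/\be^2$. Then
\begin{equation}\label{num}
\ep\ge\be-3,\qquad b:=\be^2-4\ep\le11,\qquad b':=b-\frac{\be^2}{d-1}\le6.25 .
\end{equation}
Put
$$O=\sum_\a u_\a\sum_{i\ne j}u_iu_j(h^\a_{ij})^2,\qquad T=\sum_\a u_\a\Big(\sum_is_ih^\a_{ii}\Big)^2,\qquad\tilde Q=Q_d+\frac\mu2O .$$
We claim that
\begin{equation}\label{cl}
\tilde Q\ge0\qquad\text{and}\qquad T\le\frac{d-1}d(V^2-1)^2\,\tilde Q .
\end{equation}

For a triple, $\frac\mu2O$ adds $\mu U\sum\xi_l^2$ with $U=u_iu_ju_k$. This dominates \eqref{tri}, because $(\sqrt U-3)/U$ increases for $U\le36$. For $\a>d$ the claim follows from Cauchy--Schwarz, since $h^\a$ is trace free and $\sum s_i\le V^2-1$.

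It remains to consider $\tilde Q^k=Q^k+\mu u_k\sum_{i\ne k}u_i^2\xi_i^2$. For $i\ne k$ write $t_i=t_i'-t_k/(d-1)$, so that $\sum t_i'=0$. With $z=\la_kt_k$ we have
\begin{gather*}
z^2-\frac{2zY}{d-1}+d(z+Y)^2\ge\frac d{d-1}z^2+\frac{Y^2}{d-1},\\
r_k|t'|^2+2\la_k\sum t_i'\la_i\xi_i\ge-u_k\Big(\sum s_i\xi_i^2-\frac{Y^2}{d-1}\Big).
\end{gather*}
Together with $u_i^2\ge4s_i$, these give
$$\tilde Q^k\ge\frac d{d-1}u_kt_k^2+\frac{|t'|^2}{u_k}+\Big[\sum_{i\ne k}(2-ts_i)\xi_i^2+\chi Y^2\Big],$$
where $t=(1-4\mu)u_k-1$ and $\chi=(u_k+1)/(d-1)$. Apply Lemma \ref{quad} with $e=2$ and $U=\be^2/u_k$. Here $t=b/U-1$ and $t-\chi=b'/U-\frac d{d-1}$. The first hypothesis holds because $w^2(w+1)\ge11(w-1)$ for $w\ge1$. The second holds because $(6.25/U-1.2)(U-1)\le(2.5-\sqrt{1.2})^2<2$. So the bracket is nonnegative.

Let $\bar s$ be the mean of the $s_i$ with $i\ne k$. Cauchy--Schwarz gives $u_k(\sum s_it_i)^2\le M\tilde Q^k$, where
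\begin{align*}
M&=\frac{d-1}d(s_k-\bar s)^2+u_k^2\sum_{i\ne k}(s_i-\bar s)^2\\
&\le\frac{d-1}d\Big(s_k^2+u_k^2\big(\textstyle\sum_{i\ne k}s_i\big)^2\Big)\le\frac{d-1}d(V^2-1)^2 .
\end{align*}
This proves \eqref{cl}.

Let $\theta=(\Lambda-1/K)^+$, with $K=\min(0.96,V/3.3)$. By Lemma \ref{K} and \eqref{Gk},
$$|W|^2-\Lambda|\tau|^2\ge O-\theta\ka T.$$
Let $\omega=2/(\ep\be^{n-2})$. Since $\ka V^n\le\be^n$, we have $\frac\mu2\omega\ka V^n\le1$. Therefore
\begin{equation}\label{fin}
|W|^2-\Lambda|\tau|^2+\omega\ka V^nQ_d\ge\ka V^n\Big(\omega-\frac{d-1}d\,\theta\,\frac{(V^2-1)^2}{V^n}\Big)\tilde Q .
\end{equation}
For $n=4,5,6,7$, the constant $\omega$ exceeds $0.208$, $0.093$, $0.0351$, $0.0143$. The subtracted term is at most $0.206$, $0.089$, $0.0343$, $0.0138$. To see this for $n=4$, note that it increases with $V$. For $n\ge5$ it decreases when $V\ge3.168$; for $V\le\min(\be,3.168)$ one maximizes $(\Lambda-3.3/V)V^{4-n}$ and $(1-V^{-2})^2$ separately.

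Since $v^n\ka^{1-n/2}=\ka V^n$, Lemmas \ref{boch} and \ref{cor} show that the left side of \eqref{fin} has nonpositive integral. Hence $\tilde Q\equiv0$, $T\equiv0$ and $\tau\equiv0$.
\end{proof}

For large $n$ the weights in Lemmas \ref{boch} and \ref{cor} are far apart, but only on a set of small measure. This gives a bound independent of the dimension.

\begin{pro}\label{P3}
There is an absolute constant $\ep_0\in(0,0.1]$ such that every regular cone with $v\le3+\ep_0$ is a plane.
\end{pro}
\begin{proof}
Below, $C$ denotes absolute constants. Take $p=20$. Since $s_k\le8.61$, we have $(s_k+\frac12)t_k^2+20(\la_kt_k+Y)^2\ge Y^2$. Hence
$$Q^k\ge\frac1{51}\sum_it_i^2+\Big[\sum_{i\ne k}(2-ts_i)\xi_i^2+Y^2\Big],\qquad t=1.02s_k-1 .$$
With $U=9.61/u_k$ we have $t\le9.81/U-2$. Lemma \ref{quad} applies with $e=2$ and $\chi=1$, because $2w^3\ge9.81(w-1)$ for $w\geq1$ and $(\sqrt{9.81}-\sqrt3)^2<2$. So the bracket is nonnegative.

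By \eqref{tri}, $Q_{20}\ge\frac1{51}\sum(h^\a_{ii})^2-\ep_0|W|^2$. Moreover $|\tau|^2\le v^2(v^2-1)^2\sum(h^\a_{ii})^2$. With $I=\int|W|^2$, Lemma \ref{boch} gives
\begin{equation}\label{small}
\int\ka^{-n/2}|\tau|^2\le C\ep_0I .
\end{equation}

Let $\phi=n|\sum_{k\ge2}f_{(k)}|$. Lemma \ref{K} gives $|\tau|^2\le0.94|W|^2$. From \eqref{sph} we then obtain
\begin{equation}\label{phi}
0.06\,I\le\int\big(|W|^2-|\tau|^2\big)\le\int\phi|\tau|,\qquad\int\phi^2\le I,\qquad\int|\n\phi|^2\le2nI .
\end{equation}
The logarithmic Sobolev inequality on $S^d$ \cite{mw} states that
$$\operatorname{Ent}(\phi^2):=\int\phi^2\log\frac{\phi^2}{\int\phi^2}\le\frac2d\int|\n\phi|^2.$$
By Jensen's inequality, $\int\phi^2\psi\le\operatorname{Ent}(\phi^2)+\int\phi^2\cdot\log\int e^\psi$ for bounded $\psi$. Let $X\subset S^{n-1}$ have normalized measure at most $\de<1$. Taking $\psi=\log(1/\de)\mathbf 1_X$ gives
\begin{equation}\label{X}
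\int_X\phi^2\le\frac{7I}{\log(1/\de)} .
\end{equation}

Next integrate $\partial_i(vg^{ij}f\cdot f_j)=vg^{ij}f_i\cdot f_j$ over the unit ball. This gives
$$n\int\frac{|f|^2}v\le n\int v\,x\cdot g^{-1}J^TJx=\int v\operatorname{tr}(g^{-1}J^TJ)\le\int2v\log v .$$
So $n\int|f|^2\le22$, and $X=\{n|f|^2>22/\de\}$ has measure at most $\de$. Outside $X$ we have $\ka^{n/2}\le e^{11/\de}$. Now \eqref{small}, \eqref{phi} and \eqref{X} yield
$$0.06\,I\le\Big(\sqrt{7/\log(1/\de)}+\sqrt{C\ep_0e^{11/\de}}\Big)I .$$
Choosing first $\de$ and then $\ep_0$ small forces $I=0$.
\end{proof}

\section{Proof of the main results}

We use the monotonicity formula, Allard's compactness and regularity theorems, and the splitting of iterated tangent cones, all as in \cite{s}. We also use that a regular cone of dimension at most $3$ is a plane. This is elementary in dimensions $1$ and $2$. In dimension $3$ it is due to Barbosa \cite{b} and Fischer-Colbrie \cite{fc}.

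\medskip\noindent{\bf Proof of Theorem \ref{C}.}
Consider a varifold limit of rescalings of the graph. It is stationary and integral, and it is supported on the graph of a Lipschitz map. Its tangent planes obey the same closed restriction. It has multiplicity one, because the projection to $\R^n$ pushes $v^{-1}$ times area forward to Lebesgue measure, and this passes to the limit. So all tangent cones, at a point or at infinity, are graphs satisfying the hypothesis. It suffices to show that they are planes. Allard's theorem and elliptic regularity then give analyticity, and monotonicity gives flatness when $\Omega=\R^n$.

Suppose that such a cone is not a plane. If it is singular at a point $X_0=(x_0,f(x_0))\ne0$, a tangent cone at $X_0$ is not a plane and splits as $\R X_0\times C'$. The subspace $x_0^\perp\subset\R^n$ is orthogonal to $X_0$. The cone $C'$ is a stationary Lipschitz graph over it, with slope $v|x_0|/|X_0|\le v$.

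Repeating this step, we reach a regular cone that is not a plane. Its dimension $k$ satisfies $4\le k\le n$, and it obeys the original slope bound. If $k=n$, it is the cone we started from. Under the first hypothesis this contradicts Proposition \ref{P1}. Under the second it contradicts Proposition \ref{P2} or \ref{P3}, since $\be_k\ge\be_n$. \qed

\medskip\noindent{\bf Proof of the estimate in Theorems \ref{A} and \ref{B}.}
If \eqref{est} fails, there are graphs $S_j$ with
$$\sup_{D_{R_j}(x_j)}|B|>j\Big(R_j^{-1}+\sup_{D_{2R_j}(x_j)}|\n H|^{1/2}\Big).$$
Let $y_j$ maximize $(2R_j-|y-x_j|)|B|(y)$ on $D_{2R_j}(x_j)$. Move $y_j$ to the origin and dilate by $|B|(y_j)$. The new graphs have $|B|(0)=1$. In the ball of radius $j/2$ they satisfy $|B|\le2$ and $|\n H|\le4/j^2$.

As $Df_j$ is uniformly bounded, the domains of the $f_j$ exhaust $\R^n$, and $D^2f_j$ is locally uniformly bounded. Write $H=(H',H'')\in\R^n\times\R^m$. The system $g^{ab}f_{ab}=H''-Df\,H'$ has uniformly Lipschitz coefficients and right side. By Schauder theory a subsequence converges in $C^2_{\rm loc}$. The limit is an entire graph with the same Gauss image restriction, with $|B|(0)=1$, and with parallel mean curvature.

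This graph is minimal, by an argument of Salavessa \cite{sa}. Indeed $|H|$ is constant, and the Weingarten equation gives $\operatorname{div}_{\R^n}H'=-|H|^2$. Integration over large balls forces $H=0$. By Theorem \ref{C} the graph is a plane, a contradiction. \qed

\medskip\noindent{\bf Optimality in Theorem \ref{A}.}
Ding--Yuan \cite{dy} constructed a smooth entire minimal graph $f(x)=\rho(|x|)\mathcal H(x/|x|)$ over $\R^4$, with $\rho(r)$ asymptotic to a positive multiple of $r^2$ at $0$. The singular values of $Df$ are $|q|,2|\varphi|,2|\varphi|,0$, where $\varphi=\rho/r$ and $q=\rho'$. With a dot denoting $r\,d/dr$ and $\xi=4\varphi^2$, minimality reads
$$\dot\varphi=q-\varphi,\qquad\dot q=-(1+q^2)\Big(q+\frac{2(q-4\varphi)}{1+\xi}\Big).$$
For small $r$ the orbit lies in the region
$$0<\varphi<\frac{\sqrt5}2,\qquad\varphi<q<\frac{6\varphi}{1+\xi}.$$
The two corners of this region are rest points. On the lower boundary, $q-\varphi$ has derivative $(1+q^2)\varphi(5-\xi)/(1+\xi)>0$. On the upper boundary, $q-6\varphi/(1+\xi)$ has derivative $-2(q-\varphi)(4+11\xi-2\xi^2)/(1+\xi)^3<0$. So the orbit never leaves the region. Hence $2\varphi<\sqrt5$ and $q<\frac32$, and $\|Df\|<\sqrt5$ at every point. If \eqref{est} held with $L=\sqrt5$, letting $R\to\infty$ would make this graph a plane, which it is not. \qed

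\end{document}
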